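\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\newcommand{\len}{\operatorname{len}}

\title{Optimal Balanced Colorings in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a 4-coloring of a planar graph with $n\ge3$ vertices in which every color class has fewer than $n/2$ vertices can be found in $O(n)$ time. This proves a conjecture of Kawarabayashi, Yoneda, and Yoneda. We also determine the optimal bound on every surface, for every number $k$ of colors, once $n$ is at least a constant times the Euler genus. For $k\ge5$ it is $\lceil (n-2)/(k-2)\rceil$, exactly as in the plane. On a fixed surface, a coloring that meets the bound can be obtained from any $k$-coloring in linear time.
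\end{abstract}

\section{Introduction}

The four-color theorem \cite{AH77} says nothing about how often each color is used. Kawarabayashi, Yoneda, and Yoneda \cite{KYY26} recently proved that a planar graph with $n\ge3$ vertices can be 4-colored so that every color class has fewer than $n/2$ vertices. Their algorithm takes $O(n\log n)$ time, and they conjectured that $O(n)$ is possible. It has two stages, finding a 4-coloring and balancing it, and each stage had a logarithmic factor. Inoue, Kawarabayashi, Miyashita, Mohar, Thomassen, and Thorup \cite{IKM+26} have since made the first stage linear.

In this paper we make the second stage linear. We then turn to other surfaces, where the bound on the class sizes can itself be improved.

\subsection{Bounded and Equitable Coloring}

A coloring is \emph{$T$-bounded} if every color class has at most $T$ vertices, and \emph{equitable} if the class sizes differ by at most one. By the Hajnal--Szemer\'edi theorem \cite{HS70,KK08}, an equitable $k$-coloring exists whenever $k$ exceeds the maximum degree. More is known for sparse graphs. Kostochka, Lin, and Xiang \cite{KLX23} showed that $\Delta$ colors suffice for planar graphs of maximum degree $\Delta\ge8$. Cranston and Mahmoud \cite{CM25} characterized the planar graphs with an equitable $k$-coloring for $k\ge40$.

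With few colors and unrestricted degrees, equitable colorings need not exist. In the planar graph $K_{1,1,n-2}$, two colors are used only once each, so every $k$-coloring has a class of size at least $\ceil{\frac{n-2}{k-2}}$. The question is whether any graph does worse.

\subsection{The Balanced Four-Color Theorem on Surfaces}

Call a graph \emph{$\alpha$-sparse} if each of its bipartite subgraphs with $\nu\ge3$ vertices has at most $2\nu+\alpha$ edges. The main theorem of \cite{KYY26} states that, for constant $\alpha\ge-4$ and for $k\ge3$, any $k$-coloring of an $\alpha$-sparse graph with $n\ge3$ vertices can be turned into a $\ceil{\frac{n+\alpha+2}{k-2}}$-bounded one in $O(kn\log n)$ time. Graphs on a surface of Euler genus $g$ are $(2g-4)$-sparse, so for them the bound is
\begin{equation}\label{eq:old}
\ceil{\frac{n+2g-2}{k-2}}.
\end{equation}
This matches $K_{1,1,n-2}$ in the plane. On other surfaces it leaves a gap of about $2g/(k-2)$. To our knowledge, neither the running time nor the bound has been improved before.

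\subsection{Our Contributions}

\begin{description}
\item[Main Result.] A 4-coloring of a planar graph with $n\ge3$ vertices whose classes all have fewer than $n/2$ vertices can be computed in $O(n)$ time. For $k\ge5$, every $k$-colorable graph of Euler genus $g$ with $n\ge 3$ and $n\ge Cg$ vertices has a $\ceil{\frac{n-2}{k-2}}$-bounded $k$-coloring, where $C$ is an absolute constant.
\end{description}

These statements come from two theorems. The first removes both the factor $\log n$ and the factor $k$ from the running time.

\begin{theorem}\label{thm:linear}
Fix $\alpha\ge-4$. Given an $\alpha$-sparse graph with $n\ge3$ vertices and a $k$-coloring of it, where $k\ge3$, one can compute a $\ceil{\frac{n+\alpha+2}{k-2}}$-bounded $k$-coloring in $O(n)$ time. The implied constant does not depend on $k$.
\end{theorem}

The second replaces the sum of two terms in \eqref{eq:old} by a maximum.

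\begin{theorem}\label{thm:surface}
There is an absolute constant $c$ with the following property. Put $c_k=c$ for $5\le k\le8$ and $c_k=\frac{2}{k-8}$ for $k\ge9$. For $k\ge5$, every $k$-colorable graph with $n\ge3$ vertices on a surface of Euler genus $g$ has a $T$-bounded $k$-coloring, where
\[
T=\max\left\{\ceil{\frac{n-2}{k-2}},\ \ceil{c_k\,g}\right\}.
\]
For a fixed surface, such a coloring can be computed from any $k$-coloring in $O(n)$ time.
\end{theorem}

The first term is optimal. The second is needed too: the coefficient $c_k$ cannot be smaller than $\frac{2}{k-3}$. So is the hypothesis $k\ge5$, since we show that for $k=4$ the bound \eqref{eq:old} is attained on every surface.

The proofs build on earlier ideas. Lemmas~\ref{lem:total} and~\ref{lem:component} restate the count of Kempe chains from \cite[Section~4.1]{KYY26} in terms of vertex weights. The reduction from many colors to few is suggested in \cite[Section~6]{KYY26}. Accessible color classes, and exchanges around a vertex that is the only neighbor of its color, are standard tools of equitable coloring \cite{KK08,KLX23}.

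\subsection{Organization of the Paper}

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:overview} explains the ideas. Theorem~\ref{thm:linear} is proved in Section~\ref{sec:linear} and Theorem~\ref{thm:surface} in Section~\ref{sec:surface}. Section~\ref{sec:consequences} derives the main result and the matching lower bounds. Section~\ref{sec:conclusion} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Convention and Notation.}
Graphs are finite and simple, and colorings are proper. The classes of a $k$-coloring of $G=(V,E)$ are $V_1,\dots,V_k$; some may be empty. Once $T$ is fixed, a class with more than $T$ vertices is \emph{overfull}.

\paragraph{Kempe Change.}
A \emph{Kempe change} exchanges the colors $i$ and $j$ on one component of $G[V_i\cup V_j]$. A \emph{batch} does this on any set of components for the same two colors. For a component $C$ of $G[V_1\cup V_j]$, write
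\[
a(C)=|C\cap V_1|,\qquad b(C)=|C\cap V_j|,\qquad \delta(C)=a(C)-b(C).
\]
The \emph{gain} $\delta(C)$ is the amount by which $V_1$ shrinks, and $V_j$ grows, when we change $C$. The gains sum to $|V_1|-|V_j|$.

\paragraph{Surfaces.}
A surface $\Sigma$ is closed and connected, and its Euler genus is $g=2-\chi(\Sigma)$. A graph on $\Sigma$ with $\nu\ge3$ vertices has at most $3\nu+3g-6$ edges, and at most $2\nu+2g-4$ if it is bipartite \cite{MT01}. For fixed $\Sigma$, a drawing can be computed in linear time \cite{Moh99}. From it one can trace the faces of any subgraph, and find their Euler characteristics, in linear time.

Let $H$ be a bipartite graph with $\nu\ge3$ vertices drawn on $\Sigma$. It need not be connected, and its faces need not be discs. Its \emph{slack} is
\[
\sigma(H)=2\nu+2g-4-|E(H)|\ge0.
\]
A face is \emph{good} if it is an open disc bounded by a 4-cycle, and \emph{bad} otherwise. An isolated vertex counts as a boundary component, of length $0$, of the face around it.

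\begin{lemma}\label{lem:faces}
Suppose that $g\ge1$.
\begin{enumerate}
\item[(a)] At most $6\sigma(H)$ vertices are incident with bad faces.
\item[(b)] If a nonempty set of good faces contains both faces at every edge on their boundaries, then the closures of these faces cover $\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\len(F)$ be the total length of the boundary walks of a face $F$. Euler's formula $\nu-|E(H)|+\sum_F\chi(F)=2-g$ gives
\[
\sum_F\bigl(\len(F)-4\chi(F)\bigr)=2\sigma(H).
\]
Good faces contribute $0$. It suffices to show that a bad face $F$ is incident with at most $3(\len(F)-4\chi(F))$ vertices.

If $F$ is a disc, then $\len(F)\ge6$, because a shorter boundary walk other than a 4-cycle would make $\Sigma$ a sphere. Hence $\len(F)\le3(\len(F)-4)$. If $\chi(F)=0$, then $F$ has at most two boundary components. They are not all isolated vertices, as $\nu\ge3$, so $F$ is incident with at most $\len(F)+1\le3\len(F)$ vertices. If $\chi(F)<0$, then $F$ has at most $2-\chi(F)\le-3\chi(F)$ boundary components, and is incident with at most $\len(F)-3\chi(F)$ vertices.

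(b) Turning around a vertex of one of these faces, we meet only faces of the set. So the union of their closures is both open and closed in $\Sigma$.
\end{proof}

\section{Strategies and Intuitions}\label{sec:overview}

\subsection{Overall Strategy}

Suppose that $V_1$ is overfull. We give every other vertex a weight that depends only on its number of neighbors in $V_1$. A class of small weight can take vertices from $V_1$ by Kempe changes, and sparsity bounds the total weight. So the task is to make some class light.

\subsection{Idea 1: A Heavy Class Makes Another One Light}

The algorithm of \cite{KYY26} always works with a class of at most average weight. This removes a constant fraction of the excess, and so it needs logarithmically many rounds. We instead spend one batch on making an arbitrary class heavy. The weight left for the other $k-2$ classes is then so small that one of them can take the entire excess in a second batch.

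\subsection{Idea 2: Equal Weights Force a Quadrangulation}

On a surface, the total weight may be too large by about $2g$. If no class is light, then all classes have almost the same weight, and the edges at $V_1$ almost quadrangulate the surface. Most faces are then discs with four corners, which leaves little room for other edges. For $k\ge5$, we use this room to find local recolorings that make the weights unequal.

For $k=5$, counting edges cannot replace the faces. Take $m$ copies of $K_{1,1,1,1,3}$ and identify one vertex from the part of size three in each. The graph is $(-2)$-sparse, like a projective-planar graph, because $\lfloor\nu^2/4\rfloor\le2\nu-2$ for $1\le\nu\le7$. It has $n=6m+1$ vertices, and every 5-coloring has a class of size $2m+1>\ceil{\frac{n-2}{3}}$.

\section{The Linear-Time Algorithm}\label{sec:linear}

We prove Theorem~\ref{thm:linear} in the following form. If $G$ is $\alpha$-sparse, $k\ge3$, and $T\ge1$ is an integer with
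\begin{equation}\label{eq:star}
n+\alpha+2\le(k-2)T,
\end{equation}
then any $k$-coloring can be turned into a $T$-bounded one in $O(n)$ time. Note that \eqref{eq:star} implies $n\le(k-2)T+2$. It is also preserved when we delete a class of size exactly $T$ and decrease $k$ by one.

\subsection{Part 1: Weights}

\paragraph{The Setup.}
Let $X=V\setminus V_1$. For $x\in X$, let $d(x)$ be the number of neighbors of $x$ in $V_1$, and put
\[
w(x)=\max\{d(x)-1,\ 1\}.
\]
For $S\subseteq V$, let $w(S)$ be the total weight of $S\cap X$. Recoloring $X$ with the colors $2,\dots,k$ does not change the weight of any vertex. Let $X_3=\{x\in X:d(x)\ge3\}$, and let $H^*$ be the bipartite graph on $V_1\cup X_3$ formed by the edges between these two sets.

\begin{lemma}\label{lem:total}
We have $w(X)=n+|V_1|+|E(H^*)|-2|V(H^*)|$. If $G$ is $\alpha$-sparse and $|V_1|\ge2$, then $w(X)\le n+|V_1|+\alpha$.
\end{lemma}

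\begin{proof}
The identity follows from $w(X)=(|E(H^*)|-|X_3|)+(|X|-|X_3|)$. The inequality $|E(H^*)|\le2|V(H^*)|+\alpha$ holds by sparsity if $H^*$ has at least three vertices. Otherwise $H^*$ has two vertices and no edge, and it holds because $\alpha\ge-4$.
\end{proof}

\begin{lemma}\label{lem:component}
Every component $C$ of $G[V_1\cup V_j]$ satisfies $w(C)\ge\max\{a(C)-1,\ b(C)\}$. Consequently,
\[
\sum_C\min\{\delta(C),1\}\ge|V_1|-w(V_j).
\]
\end{lemma}

\begin{proof}
Weights are at least $1$, so $w(C)\ge b(C)$. Since $C$ is connected, $w(C)\ge|E(G[C])|-b(C)\ge a(C)-1$. Thus $\min\{\delta(C),1\}\ge a(C)-w(C)$, and we sum over $C$.
\end{proof}

\subsection{Part 2: The Two Batches}

\begin{lemma}\label{lem:first}
For any two classes, there is a batch after which both new sizes lie between the two old sizes and, naming the new classes $V_1,V_2$ with $|V_1|\ge|V_2|$, we have $w(V_2)\ge|V_1|-1$.
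\end{lemma}

\begin{proof}
Start with $|V_1|\ge|V_2|$, and let $D$ be the current value of $|V_1|-|V_2|$. While $D>0$, pick a component $C$ of positive gain. If $\delta(C)\ge D$, stop. Otherwise change $C$; this replaces $D$ by $D-2\delta(C)$ and decreases $|D|$. If $D$ becomes negative, exchange the names of the two colors and stop. In that case $C$ again has positive gain, and this gain exceeds the new difference of the sizes. No component is changed twice.

At the end, either $|V_1|=|V_2|$, and then $w(V_2)\ge|V_2|=|V_1|$, or some component has $\delta(C)\ge|V_1|-|V_2|$. In the latter case Lemma~\ref{lem:component} gives
\[
w(V_2)\ge(a(C)-1)+(|V_2|-b(C))\ge|V_1|-1.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:second}
Suppose that $|V_1|>T$ and $w(V_j)\le T-1$. Then there is a batch on the colors $1,j$ after which either $|V_1|=T$, or both $V_1$ and $V_j$ have at most $T$ vertices.
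\end{lemma}

\begin{proof}
Write $|V_1|=T+h$. Let $p$ components have gain $1$, let $q$ have gain at least $2$, and let the negative gains sum to $-r$. Lemma~\ref{lem:component} says that
\[
p+q-r\ge h+1.
\]
If $p\ge h$, change $h$ components of gain $1$. Otherwise, change components of gain at least $2$, one at a time, until their total gain $\gamma$ is at least $h-p$. This uses at most $(h-p+1)/2\le q$ of them. If $\gamma\le h$, change also $h-\gamma$ components of gain $1$, which gives $|V_1|=T$.

If $\gamma>h$, then $V_1$ now has fewer than $T$ vertices. The unchanged components have total gain at least
\[
p+2\Bigl(q-\frac{h-p+1}{2}\Bigr)-r=2(p+q)-r-h-1\ge h.
\]
The new size of $V_j$ is $T+h$ minus this total gain, so it is at most $T$.
\end{proof}

Both batches can be found in time linear in the size of $G$. The next lemma links them.

\begin{lemma}\label{lem:light}
Let $G$ be $\alpha$-sparse and assume \eqref{eq:star}. If $|V_1|>T$ and $w(V_2)\ge|V_1|-1$, then $w(V_j)\le T-1$ for some $j\ge3$.
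\end{lemma}

\begin{proof}
By Lemma~\ref{lem:total}, $w(V_3)+\dots+w(V_k)\le n+\alpha+1<(k-2)T$.
\end{proof}

\begin{algorithm}[htbp]
\caption{Making a $k$-coloring $T$-bounded, assuming \eqref{eq:star}.}\label{alg:main}
\begin{algorithmic}[1]
\While{some class is overfull}
  \If{$k=3$}
    \State move a vertex from an overfull class to an empty class
  \ElsIf{some class has exactly $T$ vertices}
    \State make its color final, delete it from $G$, and decrease $k$ by one
  \Else
    \State apply Lemma~\ref{lem:first} to a largest and a smallest class, obtaining $V_1,V_2$
    \If{$|V_1|>T$}
      \State choose $j$ by Lemma~\ref{lem:light} and apply Lemma~\ref{lem:second}
    \EndIf
  \EndIf
\EndWhile
\end{algorithmic}
\end{algorithm}

\subsection{Part 3: Analysis of Time Complexity}

\begin{lemma}\label{lem:loops}
Algorithm~\ref{alg:main} stops after $O(k^2)$ iterations.
\end{lemma}

\begin{proof}
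When $k=3$ we have $n\le T+2$. So an empty class exists whenever a class is overfull, and two moves suffice. There are fewer than $k$ deletions. It remains to count the iterations that use batches.

The \emph{excess} $\sum_i\max\{|V_i|-T,0\}$ is at most $n\le kT$ initially, and it never increases. Call an iteration \emph{splitting} if both $V_1$ and $V_2$ are overfull after its first batch. Before this batch, the smallest class has size at most
\[
\frac{n-T-1}{k-1}\le T-\frac{2T-1}{k-1}\le T-\frac Tk .
\]
So a splitting iteration lowers the excess by at least $T/k$, and there are at most $k^2$ of them. Each raises the number of overfull classes by at most one.

Any other iteration does not raise this number. It either lowers the number, or creates a class of size exactly $T$ and is followed by a deletion. Hence there are $O(k^2)$ such iterations as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
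Every graph has a spanning bipartite subgraph with at least half of its edges. Hence every subgraph of $G$ with $\nu\ge3$ vertices has at most $4\nu+2\alpha$ edges, and has a vertex of degree less than $k_0:=9+2\lceil|\alpha|\rceil$. In particular, each iteration takes $O(n)$ time. For $k\le k_0$ we are done by Lemma~\ref{lem:loops}.

For $k>k_0$, compute a $k_0$-coloring greedily in linear time \cite{MB83}. While some class is overfull and fewer than $k-k_0$ new colors have been used, give a new color to $T$ vertices of that class. This takes $O(n)$ time in total. If an overfull class remains, then the vertices with old colors satisfy \eqref{eq:star} with $k_0$ in place of $k$. We run Algorithm~\ref{alg:main} on them.
\end{proof}

\section{The Bound on Surfaces}\label{sec:surface}

We now prove Theorem~\ref{thm:surface}. The case $g=0$ is covered by Theorem~\ref{thm:linear}, so let $g\ge1$. The definition of $T$ gives $n\le(k-2)T+2$.

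\subsection{Part 1: Nine or More Colors}

Let $k\ge9$, so that $(k-8)T\ge2g$. As long as the number $\nu$ of vertices satisfies $\nu+2g-2>(k-2)T$, delete a vertex of minimum degree. At most $2g$ vertices are deleted.

Each of them has degree at most $k-3$ at its deletion. Indeed, $\nu>6T$ at that moment, whereas minimum degree at least $k-2$ would give $(k-8)\nu<6g$ and hence $\nu<3T$. The remaining graph satisfies \eqref{eq:star} with $\alpha=2g-4$, so we can give it a $T$-bounded $k$-coloring. We put the deleted vertices back in reverse order, using the next lemma.

\begin{lemma}\label{lem:insert}
Let $G'$ be a subgraph of $G$ and let $v$ have degree at most $k-3$ in $G'$. If $G'-v$ has a $T$-bounded $k$-coloring, then so does $G'$.
\end{lemma}

\begin{proof}
Define \emph{accessible} classes recursively. A class is accessible if it has fewer than $T$ vertices, or if one of its vertices has no neighbor in some other accessible class. Suppose that $v$ has no neighbor in some accessible class. Follow a shortest chain from this class to a class with fewer than $T$ vertices, and move one vertex along each step. This makes room for $v$.

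Suppose instead that $v$ has a neighbor in each of the $s$ accessible classes. Then $s\le k-3$, and no class is empty. Since $G'-v$ has at most $(k-2)T+1$ vertices, at least three classes have fewer than $T$ vertices. So $s\ge3$.

The other $\ell=k-s\ge3$ classes have exactly $T$ vertices each. These vertices, and $v$, all have a neighbor in every accessible class. The bound on bipartite subgraphs gives
\[
s(\ell T+1)\le2n+2g-4\le2(s+\ell-2)T+2g .
\]
Thus $(k-5)T\le(s-2)(\ell-2)T<2g$, a contradiction.
\end{proof}

The search for accessible classes can stop as soon as it has found more than $\deg v$ of them, and it spends $O(n)$ time on each. On a fixed surface, the minimum degree is bounded. This proves Theorem~\ref{thm:surface} for $k\ge9$.

\subsection{Part 2: Large and Small Classes}

\paragraph{The Setup.}
From now on $5\le k\le8$. Add isolated vertices so that $n=(k-2)T+2$. Let $\lambda$ be a sufficiently large absolute integer constant, and put
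\[
c=\lambda^2,\qquad R=\lambda g,\qquad \eta=R+n/R.
\]
In size estimates, $O(\cdot)$ hides absolute constants that do not depend on $\lambda$. Since $T\ge\lambda^2g$, we have $\eta\le2n/\lambda$. So a quantity that is $O(\eta)$ is as small a fraction of $T$ as we wish.

Consider a coloring with an overfull class. One of the $k$ intervals $(T-iR,\,T-(i-1)R]$, $1\le i\le k$, contains no class size. Call it $(\tau-R,\tau]$. A class is \emph{large} if its size exceeds $\tau$, and \emph{small} otherwise. A small class can therefore grow by $R$ and still be smaller than every large class was.

A recoloring is an \emph{improvement} if some large class shrinks, say from size $m$, and every class that grows ends with size less than $m$.

\begin{proposition}\label{prop:improve}
Given a $k$-coloring with an overfull class, one can find in $O(n)$ time either an improvement or a $T$-bounded $k$-coloring.
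\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:surface} for $5\le k\le8$]
Theorem~\ref{thm:linear} provides a $(T+g)$-bounded coloring. List the numbers $\max\{|V_i|,\,T-kR\}$ in non-increasing order. An improvement makes this list lexicographically smaller. There are at most $(kR+g+1)^k$ possible lists, which is a constant for a fixed surface. So repeated use of Proposition~\ref{prop:improve} gives a $T$-bounded coloring in $O(n)$ time.
\end{proof}

It remains to prove the proposition. Let there be $s$ small classes, with union $A$, and $\ell\ge1$ large classes, with union $B$. Then $|B|\ge\ell T-O(R)$, so $\ell\le k-2$ and $s\ge2$.

We may assume that every vertex of $B$ has a neighbor in every small class, since otherwise moving it is an improvement. Let $H$ be the spanning bipartite subgraph formed by the edges between $A$ and $B$. Then
\begin{equation}\label{eq:AB}
s\ell T-O(R)\le s|B|\le|E(H)|\le2n+2g-4=2(s+\ell-2)T+2g .
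\end{equation}
Hence $(s-2)(\ell-2)T\le O(R)$, which leaves three cases: $s=2$, $\ell=2$, and $\ell=1$. They are treated in Lemmas~\ref{lem:s2}, \ref{lem:l2}, and~\ref{lem:l1}. Each recoloring used there is found by a bounded number of scans of the vertices, faces, and two-colored components, so it takes linear time.

\subsection{Part 3: Two or More Large Classes}

If $s=2$ or $\ell=2$, then the two ends of \eqref{eq:AB} differ by $O(R)$. Therefore
\[
\sigma(H)=O(R)\qquad\text{and}\qquad\sum_{v\in B}(\deg_Hv-s)=O(R).
\]
Call $v\in B$ \emph{regular} if $\deg_Hv=s$ and all faces of $H$ at $v$ are good, and \emph{irregular} otherwise. By Lemma~\ref{lem:faces}(a), the irregular vertices have total degree $O(R)$ in $H$.

A regular vertex has exactly one neighbor in each small class. Since $H$ is spanning, an edge of $G-E(H)$ that runs through a good face is a diagonal of that face.

\begin{lemma}\label{lem:s2}
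If $s=2$, then we can find a $T$-bounded coloring.
\end{lemma}

\begin{proof}
Here $\ell=k-2\ge3$. Both small classes are nonempty, so $|B|\le\ell T$. We recolor only $B$, and use only the $\ell$ large colors.

A regular vertex lies on two faces, so it has at most two neighbors in $B$. An irregular vertex $v$ has at most $\deg_Hv$ regular neighbors, one for each face at $v$. Hence only $O(R)$ regular vertices have an irregular neighbor.

The regular vertices induce a union of paths. Otherwise they contain a cycle, of length $m$ say. The $m$ faces that contain its edges are all the faces at its vertices. By Lemma~\ref{lem:faces}(b), they cover $\Sigma$. Then $H=K_{2,m}$ and $\chi(\Sigma)=(m+2)-2m+m=2$, contrary to $g\ge1$.

List the regular vertices as $v_1,v_2,\dots$ so that adjacent ones are consecutive, and color them periodically with the $\ell$ large colors. Then take the regular vertices that have an irregular neighbor, one at a time, and give each a large color missing from its at most two neighbors in $B$. The coloring is now proper, and its excess over $T$ is $O(R)$.

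Cut the list into blocks of $\ell+6$ consecutive vertices. All but $O(R)$ blocks contain no vertex with an irregular neighbor. In such a block, we can transfer one unit from any large color $i$ to any other large color $j$. Let $v_t$ be the vertex of color $i$ among the middle $\ell$ vertices of the block.
\begin{itemize}
\item If neither $v_{t-1}$ nor $v_{t+1}$ has color $j$, give $v_t$ the color $j$.
\item Otherwise, by symmetry, $(v_t,v_{t+1},v_{t+2})$ has colors $(i,j,j')$ with $j'\ne i,j$. Replace them by $(j,j',j)$. This is proper, since neither $v_{t-1}$ nor $v_{t+3}$ has color $j$.
\end{itemize}
The ends of the block are untouched, so different blocks do not interfere. As $|B|\le\ell T$, some large color has fewer than $T$ vertices whenever another is overfull. Thus $O(R)$ transfers remove the excess, and there are enough blocks for them.
\end{proof}

\begin{lemma}\label{lem:l2}
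If $\ell=2$, then there is an improvement.
\end{lemma}

\begin{proof}
Let $B=V_1\cup V_2$. Here $s\ge3$, and \eqref{eq:AB} gives $2|A|\ge(s-2)|B|-2g$. So $|A|\ge T-O(R)$.

At most $\sigma(H)$ vertices of $A$ have degree at most $1$ in $H$, since deleting such a vertex lowers the slack. Only $O(n/R)$ have degree above $R$, and only $O(R)$ have an irregular neighbor. Hence some $x\in A$ has $2\le\deg_Hx\le R$ and only regular neighbors in $B$. Let $j$ be its color. Then $x$ is the only neighbor of color $j$ of each of these regular vertices.

If $x$ has at least two neighbors in $V_i$, for $i=1$ or $2$, then $x$ and these neighbors form a component of $G[V_i\cup V_j]$. Changing it is an improvement. So assume that $x$ has exactly one neighbor $r\in V_1$ and one neighbor $r'\in V_2$. If $r$ and $r'$ are not adjacent, give both the color $j$ and give $x$ the color $1$. Then $V_2$ shrinks and only $V_j$ grows, by one.

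Now let $r$ and $r'$ be adjacent. The two faces at $x$ are good, with boundaries $rxr'y$ and $rxr'z$, and $x$ has no neighbors in $A$ other than $y$ and $z$. If a small color other than $j$ is missing from its neighbors, move $x$ to that color and $r$ to color $j$. This is an improvement.

Otherwise $s=3$, and the two faces contain the diagonals $xy$ and $xz$. The neighbors of $r$ in $H$ are then exactly $x,y,z$. The edge $rr'$ cannot cross a diagonal, so it lies in the third face at $r$, whose boundary must be $ryr'z$. By Lemma~\ref{lem:faces}(b), the three faces cover $\Sigma$. Thus $n=5$, a contradiction.
\end{proof}

\subsection{Part 4: One Large Class}

\begin{lemma}\label{lem:l1}
If $\ell=1$, then there is an improvement.
\end{lemma}

\begin{proof}
Let $V_1$ be the large class and put $u=|V_1|>T$. We use $X$, $X_3$, $d$, $w$, and $H^*$ as in Section~\ref{sec:linear}. Faces are now faces of $H^*$, and they may contain vertices of $X\setminus X_3$.

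\paragraph{Step 1: The weights are nearly equal.}
If $w(V_j)\le u-2$ for some $j$, then Lemma~\ref{lem:second}, with $u-1$ in place of $T$, gives an improvement. So assume that $w(V_j)\ge u-1$ for all $j\ge2$. By Lemma~\ref{lem:total} and $n\le(k-2)(u-1)+2$,
\[
w(X)=n+u+2g-4-\sigma(H^*)\le(k-1)(u-1)+2g-1-\sigma(H^*).
\]
It follows that
\begin{equation}\label{eq:tight}
\sigma(H^*)<2g,\qquad u-1\le w(V_j)\le u+2g-2\quad(2\le j\le k).
\end{equation}
Consequently, it is enough to do the following.
\begin{quote}
$(*)$\quad Recolor $X$ with the colors $2,\dots,k$ so that some class loses weight at least $2g$ and no class grows by more than $R$.
\end{quote}
Indeed, such a recoloring followed by Lemma~\ref{lem:second} is an improvement.

Call $x\in X$ \emph{movable} if some color in $\{2,\dots,k\}$ other than its own is missing from its neighbors. If one class has $2g$ movable vertices, moving them simultaneously achieves $(*)$. So assume that there are only $O(g)$ movable vertices.

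\paragraph{Step 2: Most components are plain.}
Fix $j\ge2$. For a component $C$ of $G[V_1\cup V_j]$, put
\[
\rho(C)=|E(G[C])|-|C|+1,\qquad p(C)=\sum_{x\in C\cap V_j}\max\{2-d(x),0\},\qquad t(C)=\rho(C)+p(C).
\]
Here $\rho(C)$ is the cycle rank. Since $w(x)=d(x)-1+\max\{2-d(x),0\}$, we have $t(C)=w(C)-a(C)+1$. By \eqref{eq:tight},
\[
\sum_C(t(C)-1)=w(V_j)-u\le2g .
\]
Changing a component with $0<\delta(C)\le R$ is an improvement. So assume that at most $n/R$ components have positive gain.

Call $C$ \emph{plain} if $t(C)=1$ and $C\cap X_3=\emptyset$. If $\delta(C)\le0$, then $t(C)\ge w(C)-b(C)+1\ge1$, and $t(C)=1$ forces $C$ to be plain. Thus every non-plain component has positive gain or has $t(C)\ge2$. Moreover, the sum of $t(C)-1$ over the components with $t(C)\ge2$ is at most $2g+n/R$. Summing over all $j$, we obtain
\begin{equation}\label{eq:nonplain}
\sum_{C\text{ non-plain}}t(C)=O(\eta).
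\end{equation}

\paragraph{Step 3: Few vertices lie outside $H^*$.}
Call $x\in X\setminus X_3$ \emph{exceptional} if it is movable, or if $d(x)\le1$ and its component is not plain. This includes every $x$ with $d(x)=0$. By Step~1 and \eqref{eq:nonplain}, there are $O(\eta)$ exceptional vertices. Call $r\in V_1$ \emph{dirty} if
\begin{enumerate}
\item[(i)] it is incident with a bad face, or
\item[(ii)] it is a corner of a good face that contains an exceptional vertex, or
\item[(iii)] it lies on a 4-cycle in a non-plain component, for some $j$.
\end{enumerate}
There are $O(\eta)$ dirty vertices. For (i), use Lemma~\ref{lem:faces}(a) and \eqref{eq:tight}. For (ii), each exceptional vertex accounts for two corners. For (iii), choose 4-cycles in $C$ greedily, each through a new vertex of $V_1$. They are independent in the cycle space, so at most $2\rho(C)$ vertices of $V_1$ lie on 4-cycles of $C$. Now use \eqref{eq:nonplain}.

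Suppose that a vertex $r\in V_1$ is not dirty and has a neighbor $x\in X\setminus X_3$. We find an improvement. The vertex $x$ lies inside a good face with boundary $ryr'z$, where $y,z\in X_3$. Let $S$ be the set of vertices inside this face. None is exceptional, so each is adjacent to $r$ or $r'$.

By (iii), $y$ and $z$ have different colors. No $v\in S$ has the color of $y$. Indeed, $v$ would lie in the non-plain component of $y$. It would then be exceptional if $d(v)=1$, and would give the 4-cycle $ryr'v$ if $d(v)=2$. The same holds for $z$. As no vertex of $S$ is movable, all of them are adjacent to both $y$ and $z$.

The paths $yvz$, $v\in S$, are linearly ordered across the disc from $r$ to $r'$. Only the first middle vertex can be adjacent to $r$, and only the last to $r'$. So $|S|\le2$. Since $k-1\ge4$ and $x$ is not movable, $x$ has a neighbor in $S$. Therefore $S=\{x,x'\}$, and the neighborhoods of $x$ and $x'$ are $\{r,y,z,x'\}$ and $\{r',y,z,x\}$.

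This argument applies to every neighbor of $r$ in $X\setminus X_3$, so all of them have $d=1$. Let $j$ be the color of $x$. The component of $x$ is plain, so it contains no vertex of $X_3$ and only one vertex with $d=1$. Hence $x$ is the only neighbor of $r$ of color $j$. Exchange the colors of $x$ and $x'$, and then give $r$ the color $j$. This is an improvement. (The algorithm looks for this final configuration directly, without computing the dirty vertices.)

We may therefore assume that all neighbors in $V_1$ of vertices of $X\setminus X_3$ are dirty. For a component $C$, let $Y=C\cap(X\setminus X_3)$ and let $W$ be the set of dirty vertices of $C$. The $2|Y|-p(C)$ edges at $Y$ lie within $Y\cup W$. If $Y\ne\emptyset$, this gives
\[
2|Y|-p(C)\le|Y|+|W|-1+\rho(C),\qquad\text{that is,}\qquad|Y|\le|W|+t(C)-1 .
\]
Summing over all components and all $j$, and using \eqref{eq:nonplain}, we get $|X\setminus X_3|=O(\eta)$.

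\paragraph{Step 4: The rest is almost cubic.}
Counting the edges of $H^*$, and using \eqref{eq:tight} with Step~3, we have
\[
\sum_{x\in X_3}(d(x)-2)\le2u+2g,\qquad\sum_{x\in X_3}(d(x)-1)\ge(k-1)u-O(\eta).
\]
Hence
\[
|X_3|\ge(k-3)u-O(\eta),\qquad0\le\sum_{x\in X_3}(d(x)-3)\le(5-k)u+O(\eta).
\]
This is impossible for $k\ge6$. So $k=5$, and the last sum is $O(\eta)$.

Call $x\in X_3$ \emph{ordinary} if $d(x)=3$, $x$ is not movable, and its three faces are good and contain no vertex. An ordinary vertex has exactly three neighbors in $X$, one across each face, and their colors are distinct. The other vertices of $X_3$ have total $d$-value $O(\eta)$, and such a vertex $y$ has at most $d(y)$ ordinary neighbors. Thus at least $2u-O(\eta)$ ordinary vertices $x$ have three ordinary neighbors.

The three neighbors of such an $x$ are not pairwise adjacent. Otherwise we would have a $K_4$ of ordinary vertices, and the six faces containing its edges would be all the faces at its vertices. By Lemma~\ref{lem:faces}(b) they would cover $\Sigma$, giving $n\le16$.

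So $x$ has two non-adjacent ordinary neighbors $y$ and $z$. Let $(x,y,z)$ have colors $(i,i',j)$, and replace them by $(i',i,i)$. This is proper, because $y$ was the only neighbor of $x$ of color $i'$, and $x$ was the only neighbor of $y$ and of $z$ of color $i$. The class $V_j$ loses weight $2$, and only $V_i$ grows, by one vertex.

The ordinary vertices induce a graph of maximum degree at most $3$. In it we can greedily choose $(2u-O(\eta))/22\ge4g$ such centers $x$ at pairwise distance at least $4$. Their triples are disjoint and pairwise non-adjacent. At least $g$ of them have the same value of $j$, and recoloring $g$ of those achieves $(*)$.
\end{proof}

This proves Proposition~\ref{prop:improve}, and with it Theorem~\ref{thm:surface}.

\section{Consequences}\label{sec:consequences}

\subsection{Planar Graphs}

By \cite[Theorem~1]{IKM+26}, a planar graph can be 4-colored in $O(n)$ time on a word RAM with words of length $\Theta(\log n)$. Combining this with Theorem~\ref{thm:linear} for $\alpha=-4$ gives the following. Its case $k=4$ is the first conjecture in \cite[Section~6]{KYY26}.

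\begin{corollary}
For $k\ge4$, a $\ceil{\frac{n-2}{k-2}}$-bounded $k$-coloring of a planar graph with $n\ge3$ vertices can be computed in $O(n)$ time, independently of $k$.
\end{corollary}

For $k=4$ and $n\ge4$, the balancing stage is very short. Recolor at most three vertices to make all classes nonempty. Any two classes then have at most $n-2\le2T$ vertices together, and the batches keep the classes nonempty. So one iteration of Algorithm~\ref{alg:main}, that is, two batches, finishes the job.

The polychromatic 2-colorings of plane triangulations constructed by Basti and Cremaschi \cite{BC26} can now be found in linear time too, since the balanced 4-coloring is their only superlinear step.

\subsection{Optimal Bounds on Every Surface}

Let $\beta(\Sigma,k,n)$ be the least $T$ such that every $k$-colorable $n$-vertex graph on $\Sigma$ has a $T$-bounded $k$-coloring. We use Ringel's theorem \cite{Rin65a,Rin65b}: for $m,t\ge3$, the graph $K_{m,t}$ has orientable genus $\ceil{\frac{(m-2)(t-2)}4}$ and nonorientable genus $\ceil{\frac{(m-2)(t-2)}2}$.

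\begin{corollary}
There is an absolute constant $C$ such that, for every surface $\Sigma$ of Euler genus $g$ and all $n\ge k$,
\[
\beta(\Sigma,k,n)=
\begin{cases}
n-2&\text{if }k=3,\\[2pt]
\min\bigl\{n-3,\ \ceil{n/2}+g-1\bigr\}&\text{if }k=4,\\[2pt]
\ceil{\frac{n-2}{k-2}}&\text{if }k\ge5\text{ and }n\ge Cg.
\end{cases}
\]
\end{corollary}

\begin{proof}
Making all classes nonempty gives $\beta\le n-k+1$. The other upper bounds are \eqref{eq:old} and Theorem~\ref{thm:surface}. For $k\ne4$, the lower bound comes from $K_{1,1,n-2}$.

Let $k=4$. Draw $K_{3,2g+2}$ on $\Sigma$, with $\{x,y,z\}$ as the part of size three. Choose a vertex $v_0$ of the other part, and draw the edges $xy,yz,zx$ alongside the paths of length two through $v_0$. In every 4-coloring, the other part is monochromatic. Deleting some of its vertices gives $\beta\ge n-3$ for $n\le2g+5$.

For $n=2g+5+m$, add vertices $v_1,\dots,v_m$, placing $v_i$ in the triangular face $xyv_{i-1}$ and joining it to the three corners. The graph is 4-colorable, and each $v_i$ with $i$ even must have the color of $v_0$. This class has $2g+2+\lfloor m/2\rfloor=\ceil{n/2}+g-1$ vertices.
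\end{proof}

Finally, the second term in Theorem~\ref{thm:surface} has the right order, and its coefficient is asymptotically sharp as $k$ grows.

\begin{proposition}\label{prop:lower}
Let $k\ge5$ and $t=\bigl\lfloor\frac{2(g-k^2)}{k-3}\bigr\rfloor$. If $t\ge3$ and $n\ge t+k-1$, then $\beta(\Sigma,k,n)\ge t$.
\end{proposition}

\begin{proof}
Draw $K_{k-1,t}$ on a surface that has the same orientability as $\Sigma$ and Euler genus at most $(k-3)t/2+2$. Turn the part of size $k-1$ into a clique, using one new handle for each edge. The Euler genus is now at most $(k-3)t/2+k^2\le g$, so the graph can be drawn on $\Sigma$. It is $k$-colorable, and the part of size $t$ is monochromatic in every $k$-coloring. Add isolated vertices to reach $n$ vertices.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Balancing a coloring takes only linear time, and for $n$ large compared with the genus, the optimal bound depends on the surface only when $k=4$. We have not determined the optimum for $k\ge5$ and $n<Cg$. Our constant $c$ for $5\le k\le8$ is large and we have not computed it. For $k\ge9$, the best coefficient lies between $\frac2{k-3}$ and $\frac2{k-8}$.

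\begin{problem}
For each $k\ge5$, find the infimum of the coefficients $c_k$ for which Theorem~\ref{thm:surface} holds.
\end{problem}

We also leave open the second conjecture of \cite{KYY26}, which asks for an $\lfloor n/2\rfloor$-bounded 3-coloring of every triangle-free planar graph with $n\ge2$ vertices. Our local recolorings need four colors outside the large class, so they do not apply to it.

\end{document}
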